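\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fpt}{\mathbf{F}_p^{\times}}
\newcommand{\Fpb}{\bar{\mathbf{F}}_p}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sheaf}[1]{\mathcal{#1}}
\DeclareMathOperator{\swan}{Swan}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
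\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Witt vectors and the inverse problem for polynomial patterns over $\Fp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that trace functions, additive Gowers norms and multiplicative Gowers norms, even taken together, do not control all polynomial patterns in prime fields. The missing obstructions come from Witt vectors, and each length gives a new one. The main estimate is a power-saving bound for all Gowers norms of a Heilbronn phase twisted by an arbitrary trace function.
\end{abstract}

\maketitle

\section{Introduction}

Let $P_1,\ldots,P_k$ be distinct integer polynomials in $r$ variables, and let $A\subset\Fp$ have density $\alpha$. A random model predicts about $\alpha^kp^r$ points $z\in\Fp^r$ at which all the $P_i(z)$ belong to $A$. The \emph{inverse problem} for the pattern $(P_i)$ asks which properties of $A$ can make this prediction fail.

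The answer is known for several classes of patterns. Systems of pairwise independent linear forms are controlled by the Gowers norms of $\Fp$ (see \cite{gowers,gtz}), and the corresponding systems of monomials by those of $\Fpt$. Polynomial progressions are also controlled by additive Gowers norms \cite{bc-roth,peluse,kuca}. For $(x,y,P(x,y))$, Tao \cite{tao} traces the exceptions to algebraic structure of $P$. For $(x,y,x+y,xy)$, Green and Sanders \cite{gs} show that the relevant functions are products of quadratic phases and multiplicative characters.

All these answers are built from trace functions of bounded conductor and from functions detected by the Gowers norms of $\Fp$ and $\Fpt$. It is natural to ask whether this material suffices for every polynomial pattern. We prove that it does not. We begin with a statement that involves no sheaves.

\begin{theorem}\label{th-explicit}
Let $p$ be an odd prime, let $a=(p^2+1)/2$, and let $A$ be the set of $t\in\Fp$ such that the fractional part of $at^p/p^2$ is less than $1/9$.

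\emph{(1)} There are no $x,y\in\Fp$ such that $A$ contains all of
\begin{equation}\label{eq-eight}
x,\quad y,\quad xy,\quad (x+1)(y+1),\quad x+1,\quad y+1,\quad x(y+1),\quad (x+1)y.
\end{equation}

\emph{(2)} For every $d\geq 2$, the function $f=\mathbf{1}_A-1/9$ satisfies
$$
\|f\|_{U^d(\Fp)}^{2^d}+\|f\|_{U^d(\Fpt)}^{2^d}\ll_d p^{-1/4^{d+1}}.
$$
\end{theorem}

\begin{remark}
By (2), the set $A$ has density $1/9+o(1)$, and it contains the expected number of arithmetic progressions and of geometric progressions of each fixed length. A random set of this density contains about $9^{-8}p^2$ configurations \eqref{eq-eight}.
\end{remark}

We now describe the full class of functions against which such sets are uniform. Fix a prime $\ell\neq p$ and an identification of $\bar{\Qq}_\ell$ with $\Cc$.

\begin{definition}\label{def-trace}
A function $K\colon\Fp\to\Cc$ is a \emph{trace function of conductor at most $c$} if $|K|\leq c$ and $K$ agrees on $U(\Fp)$ with the Frobenius trace of a non-zero lisse $\ell$-adic sheaf $\sheaf{F}$, pointwise pure of weight $0$, on a dense open set $U\subset\Aa^1_{\Fp}$, where
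$$
\rank(\sheaf{F})+\sum_{x\in(\Pp^1-U)(\Fpb)}\bigl(1+\swan_x(\sheaf{F})\bigr)\leq c.
$$
\end{definition}

Examples are the functions $\chi(R_1(t))e(R_2(t)/p)$, for a multiplicative character $\chi$ and rational functions $R_1$, $R_2$ of bounded degree, and normalized Kloosterman sums.

\begin{definition}\label{def-classical}
An \emph{additive dual function}, resp.\ a \emph{multiplicative dual function}, of order $d$ is a function on $\Fp$ of the form
$$
D(t)=\Ee_{h\in\Fp^d}\prod_{\omega\neq0}f_\omega(t+\omega\cdot h),
\qquad\text{resp.}\qquad
M(t)=\Ee_{y\in(\Fpt)^d}\prod_{\omega\neq0}f_\omega(ty^{\omega}),
$$
where $\omega$ runs over $\{0,1\}^d$, $y^\omega=\prod y_i^{\omega_i}$, and the $f_\omega$ are arbitrary functions bounded by $1$. A \emph{classical function of complexity $(c,d)$} is a product $KDM$, where $K$ is a trace function of conductor at most $c$ and $D$, $M$ are as above.
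\end{definition}

If $|f|\leq1$, the $2^d$-th power of either Gowers norm of $f$ is the average of $f$ times a dual function. So anything that these norms detect is detected by classical functions.

For $t\in\Fp$, let $[t]\in\Zz_p$ be the Teichm\"uller representative of $t$, so that $[t]\equiv t^{p^{n-1}}\pmod{p^n}$. For $n\geq1$ and $a\in\Zz_p^\times$, we define the \emph{Heilbronn phase}
$$
H_{n,a}(t)=e\Bigl(\frac{a[t]}{p^n}\Bigr).
$$
It is a character of the ring $\Zz/p^n\Zz$ of Witt vectors of length $n$, evaluated at $(t,0,\ldots,0)$. For $n\geq2$ we put
$$
\eta_n=\frac{1}{3\cdot4^{n-2}}.
$$
An \emph{$m$-fold table} is the family of $3^m$ products $L_1\cdots L_m$ with $L_j\in\{x_j,y_j,x_j+y_j\}$, attached to a point $(x,y)\in\Fp^{m}\times\Fp^m$. For $m=1$ it is a Schur triple, and for $m=2$ it is the multiplication table of two Schur triples. Our main result shows that each Witt length gives an obstruction that is invisible to classical functions and to all smaller tables.

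\begin{theorem}[A hierarchy of obstructions]\label{th-hierarchy}
Let $n\geq2$, let $p$ be an odd prime, and let
$$
A_n=\Bigl\{t\in\Fp\ \Bigm|\ \Bigl\|\frac{t^{p^{n-1}}}{p^n}-\frac12\Bigr\|_{\Rr/\Zz}<\frac{1}{2\cdot3^n}\Bigr\}.
$$

\emph{(1)} For every classical function $S$ of complexity $(c,d)$, with $d\geq2$, we have
$$
\Ee_{t\in\Fp}\bigl(\mathbf{1}_{A_n}(t)-3^{-n}\bigr)S(t)\ll_{n,c,d}p^{-\eta_n/4^d}\log p.
$$

\emph{(2)} For $1\leq m<n$, the proportion of $(x,y)$ whose $m$-fold table lies in $A_n$ is
$$
(3^{-n})^{3^m}+O_n(p^{-\eta_n/5}).
$$

\emph{(3)} The set $A_n$ contains no $n$-fold table.
\end{theorem}

For functions in place of sets, the failure is already complete in two variables.

\begin{corollary}[No classical inverse theorem]\label{cor-inverse}
Let $P_1,\ldots,P_8$ be the polynomials \eqref{eq-eight}. For every odd prime $p$ there are functions $f_1,\ldots,f_8$ of modulus $1$ on $\Fp$ such that
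$$
\Bigl|\Ee_{x,y\in\Fp}\prod_{i=1}^8f_i(P_i(x,y))\Bigr|=1,
$$
while $\Ee_tf_i(t)S(t)\ll_{c,d}p^{-1/(3\cdot4^d)}$ for every $i$ and every classical function $S$ of complexity $(c,d)$ with $d\geq2$.
\end{corollary}

The absence of the patterns follows from a one-line identity. The work lies in proving uniformity, which rests on the following estimate. It makes no assumption on the monodromy of the sheaf, and has no exceptional cases.

\begin{theorem}[Gowers norms of twisted Heilbronn phases]\label{th-gowers}
Let $n,d\geq2$, let $p$ be an odd prime, let $a\in\Zz_p^\times$, and let $K$ be a trace function of conductor at most $c$. Then
$$
\|H_{n,a}K\|_{U^d(\Fp)}^{2^d}\ll_{n,c,d}p^{-\eta_n}.
$$
In particular
\begin{equation}\label{eq-sum}
\sum_{t\in\Fp}e\Bigl(\frac{at^{p^{n-1}}}{p^n}\Bigr)K(t)\ll_{n,c}p^{1-\eta_n/4}.
\end{equation}
\end{theorem}

For $n=2$ and $K=1$, the bound \eqref{eq-sum} is Heath-Brown's estimate $p^{11/12}$ for Heilbronn's sum \cite{hb}, later improved in \cite{hbk}. Power savings for the untwisted sums with $n\geq3$ are known from work of Bourgain and Chang \cite{bc-sums} and of Malykhin \cite{malykhin}. We claim no improvement for these sums. What is new is the treatment of all orders $d$ and all twists $K$.

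Gowers norms of trace functions alone were estimated by Fouvry, Kowalski and Michel \cite{fkm}. Like them, we view a product of translates or dilates of $K$ as the trace function of a tensor product, and apply Deligne's theorem to it. This cannot be done with $H_{n,a}$. We therefore average over dilations, which turns an additive derivative of $H_{n,a}$ into a Heilbronn phase of length $n-1$. For $n=2$ we are left with an additive character, and we must show that its frequency is rarely one of the few large frequencies of the tensor product. These are linear forms, determined by the wild monodromy at infinity. We exclude them by Stepanov's method, in the form that Mit'kin \cite{mitkin} and Heath-Brown \cite{hb} used for the truncated logarithm.

\begin{remark}
We know the question answered here only as the natural common extension of the results quoted above, and have not seen it printed as a conjecture. Our answer also has two limits. First, we do not prove an inverse theorem for tables: Proposition~\ref{pr-exact} classifies only the exact solutions. Second, the dual functions in Definition~\ref{def-classical} are taken in the coordinate $t$. We do not treat dual functions of, say, $1/(t+1)$.
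\end{remark}

\subsection*{Notation}
We write $e(z)=e^{2i\pi z}$, and use the same symbol on $\Qq_p/\Zz_p\subset\Rr/\Zz$. The symbol $\Ee$ denotes an average over a finite set. For a function $f$ we put $f^{(1)}=f$ and $f^{(-1)}=\bar f$, and for $\omega\in\{0,1\}^d$ we put $\eps_\omega=(-1)^{\omega_1+\cdots+\omega_d}$. Implied constants never depend on $p$ or on $a$. All our estimates are trivial for bounded $p$, so in proving them we assume that $p$ is large in terms of the other parameters.

\section{Preliminaries}\label{sec-prelims}

For a finite abelian group $G$, written additively, the Gowers norms are given by
$$
\|f\|_{U^d(G)}^{2^d}=\Ee_{t\in G}\,\Ee_{h\in G^d}\prod_{\omega\in\{0,1\}^d}f^{(\eps_\omega)}(t+\omega\cdot h).
$$
We use two standard facts \cite[\S11.1]{tv}: the bound $|\Ee f|\leq\|f\|_{U^d(G)}$, and the Gowers--Cauchy--Schwarz inequality
\begin{equation}\label{eq-gcs}
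\Bigl|\Ee_{t,h}\prod_\omega f_\omega(t+\omega\cdot h)\Bigr|\leq\prod_\omega\|f_\omega\|_{U^d(G)}.
\end{equation}
The next lemma is the bounded case of an observation of Green and Tao \cite[\S6]{gt}.

\begin{lemma}\label{lm-dual}
If $D_1,\ldots,D_m$ are additive dual functions of order $d$, then for every $f\colon\Fp\to\Cc$ we have $|\Ee\,fD_1\cdots D_m|\leq\|f\|_{U^d(\Fp)}$.
\end{lemma}

\begin{proof}
Expand each $D_j$, and write its averaging variable as $h+h^{(j)}$, where $h$ and the $h^{(j)}$ range independently over $\Fp^d$. Fix the $h^{(j)}$. For each $\omega\neq0$, the $m$ factors indexed by $\omega$ form a function of $t+\omega\cdot h$ that is bounded by $1$. Now apply \eqref{eq-gcs}.
\end{proof}

We pass from characters to intervals with Selberg's polynomials \cite[Ch.~1]{montgomery}. For an interval $I\subset\Rr/\Zz$ and $N\geq1$, they give a decomposition
\begin{equation}\label{eq-selberg}
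\mathbf{1}_I(\theta)=|I|+\sum_{0<|k|\leq N}c_ke(k\theta)+R(\theta),
\qquad |R(\theta)|\leq\sum_{|k|\leq N}b_ke(k\theta),
\end{equation}
with $c_k\ll1/|k|$ and $b_k\ll1/N$.

Let $K$ and $K'$ be trace functions of conductor at most $c$, and let $\lambda\in\Fpt$. Then $K(\lambda t)$ and $\bar K$ are trace functions of conductor at most $c$, attached to the pullback and to the dual sheaf. The product $KK'$ is a trace function of conductor $O_c(1)$, attached to the tensor product. Indeed, the breaks of a tensor product at a point are at most the largest break of the factors \cite[Ch.~1]{katz}.

\begin{proposition}[Deligne]\label{pr-rh}
Let $K$ and $\sheaf{F}$ be as in Definition~\emph{\ref{def-trace}}. If $\sheaf{F}$ has no non-zero geometrically trivial quotient, then $\sum_{t\in\Fp}K(t)\ll_c p^{1/2}$.
\end{proposition}

\begin{proof}
The group $H^0_c(U_{\Fpb},\sheaf{F})$ vanishes because $U$ is affine, and $H^2_c$ vanishes by hypothesis. The Euler--Poincar\'e formula \cite[Ch.~2]{katz} gives $\dim H^1_c\ll_c1$. By \cite{deligne}, the Frobenius eigenvalues on $H^1_c$ have modulus at most $p^{1/2}$. The trace formula then bounds the sum over $U(\Fp)$, and the other points contribute $O_c(1)$.
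\end{proof}

\section{Tables and Witt vectors}\label{sec-tables}

The map $t\mapsto[t]$ is multiplicative, and it is additive modulo $p$. Index the entries $L_\sigma$ of an $n$-fold table by $\sigma\in\{1,2,3\}^n$, where $1$, $2$, $3$ stand for $x_j$, $y_j$, $x_j+y_j$. Put $s_\sigma=(-1)^{\#\{j\,:\,\sigma_j=3\}}$, so that $\sum s_\sigma=1$. Then
\begin{equation}\label{eq-table}
\sum_\sigma s_\sigma[L_\sigma]=\prod_{j=1}^n\bigl([x_j]+[y_j]-[x_j+y_j]\bigr)\equiv0\pmod{p^n}.
\end{equation}

\begin{example}[The planar pattern]
Take $n=2$ and the two triples $(x,1,x+1)$ and $(y,1,y+1)$. With $P_1,\ldots,P_8$ in the order \eqref{eq-eight}, the identity becomes
\begin{equation}\label{eq-planar}
\sum_{i=1}^4[P_i(x,y)]-\sum_{i=5}^8[P_i(x,y)]\equiv-1\pmod{p^2}.
\end{equation}
\end{example}

\begin{example}[A real analogue]
On the positive reals, the function $t\log t$ has signed sum zero over every $2$-fold table. The Teichm\"uller map plays the part of this function modulo $p$. The same analogy underlies Kontsevich's work on the finite logarithm \cite{kontsevich}.
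\end{example}

The Heilbronn phases account for all exact solutions of the table identity. This is a form of the description of Witt vectors due to Cuntz and Deninger \cite{cd}. We do not use it later, but the proof is short.

\begin{proposition}\label{pr-exact}
Let $p$ be odd and $\varphi\colon\Fpt\to\Rr/\Zz$. We have $\sum_\sigma s_\sigma\varphi(L_\sigma)=0$ for all $n$-fold tables with non-zero entries if and only if $\varphi(t)=b[t]/p^n$ for some $b\in\Zz/p^n\Zz$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the integral group ring of $\Fpt$, with basis $\langle t\rangle$. Let $J$ be the additive span of the elements $\langle x\rangle+\langle y\rangle-\langle x+y\rangle$ with $xy(x+y)\neq0$. It is an ideal, and the solutions $\varphi$ are the additive homomorphisms $\Lambda/J^n\to\Rr/\Zz$.

Modulo $J$ we have $\langle k\rangle=k$ for $1\leq k<p$, and also $\langle2\rangle+\langle p-1\rangle=\langle1\rangle$. Hence $p\in J$ and $\Lambda/J=\Fp$. So $\Lambda/J^n$ is a finite local $\Zz/p^n\Zz$-algebra with residue field $\Fp$. In it, $\langle t\rangle$ and $[t]$ are $(p-1)$-st roots of unity with the same residue, so they are equal. Thus $\Zz/p^n\Zz\to\Lambda/J^n$ is onto. By \eqref{eq-table}, the map $\langle t\rangle\mapsto[t]$ is its inverse.
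\end{proof}

\section{Refined uniformity results}\label{sec-refined}

In this section we assume Theorem~\ref{th-gowers} and the following lemma, both proved in Section~\ref{sec-proof}, and deduce the other results of the introduction.

\begin{lemma}\label{lm-stepanov}
Let $m\geq2$, let $h_1,\ldots,h_m\in\Fp$ be distinct, and let $\eps_1,\ldots,\eps_m$ be signs with sum $0$. Let $u\in\Zz_p$ satisfy $u\equiv\sum\eps_jh_j\pmod p$, and put
$$
C(x)=\frac1p\Bigl(\sum_{j=1}^m\eps_j[x+h_j]-u\Bigr)\in\Zz_p.
$$
For all $\beta,\gamma\in\Fpb$, the number of $x\in\Fp$ such that $C(x)$ reduces to $\beta x+\gamma$ modulo $p$ is $O_m(p^{2/3})$.
\end{lemma}

We first extend Theorem~\ref{th-gowers} to all classical functions.

\begin{theorem}\label{th-classical}
Let $n,d\geq2$ and $a\in\Zz_p^\times$, and let $S$ be a classical function of complexity $(c,d)$. Then
\begin{equation}\label{eq-classical}
\Ee_tH_{n,a}(t)S(t)\ll_{n,c,d}p^{-\eta_n/4^d}.
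\end{equation}
Moreover, for every interval $I\subset\Rr/\Zz$, we have
\begin{equation}\label{eq-interval}
\Ee_t\Bigl(\mathbf{1}_I\Bigl(\frac{a[t]}{p^n}\Bigr)-|I|\Bigr)S(t)\ll_{n,c,d}p^{-\eta_n/4^d}\log p.
\end{equation}
\end{theorem}

\begin{proof}
Write $S=KDM$ and $F=H_{n,a}KD$. By \eqref{eq-gcs} in the group $\Fpt$, we have
$$
|\Ee\,FM|\leq\|F\|_{U^d(\Fpt)}+O(1/p).
$$
For $y\in(\Fpt)^d$, multiplicativity gives
$$
\sum_\omega\eps_\omega[ty^\omega]=[t]\prod_{i=1}^d(1-[y_i]).
$$
Outside a proportion $O(1/p)$ of the $y$, no $y_i$ equals $1$, and then $a_y=a\prod(1-[y_i])$ is a unit. For such $y$,
$$
\prod_\omega F^{(\eps_\omega)}(ty^\omega)=H_{n,a_y}(t)K_y(t)\prod_\omega D^{(\eps_\omega)}(ty^\omega),
$$
where $K_y$ is a trace function of conductor $O_{c,d}(1)$. Dilates and conjugates of additive dual functions are additive dual functions. By Lemma~\ref{lm-dual} and Theorem~\ref{th-gowers}, the average of this expression over $t$ is therefore $\ll p^{-\eta_n/2^d}$. Averaging over $y$ and taking a $2^d$-th root proves \eqref{eq-classical}.

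For \eqref{eq-interval}, apply \eqref{eq-selberg} with $N=p-1$, so that $ka$ is a unit for $0<|k|\leq N$. The left-hand side is
$$
\ll\sum_{0<|k|<p}\frac{|\Ee\,H_{n,ka}S|}{|k|}+\frac1p\Bigl(1+\sum_{0<|k|<p}|\Ee\,H_{n,ka}|\Bigr),
$$
and we conclude by \eqref{eq-classical} and \eqref{eq-sum}.
\end{proof}

To count the smaller tables, we show that their entries satisfy no relation beyond the precision in \eqref{eq-table}. Call a family of $p$-adic integers \emph{primitive} if one of them is a unit.

\begin{lemma}\label{lm-valuation}
Let $m\geq0$, and let $(k_\sigma)_{\sigma\in\{1,2,3\}^m}$ be primitive. The proportion of $(x,y)\in\Fp^{2m}$ for which $p^{m+1}$ divides $Z=\sum_\sigma k_\sigma[L_\sigma]$ is $O_m(p^{-1/3})$.
\end{lemma}

\begin{proof}
For $m=0$, the number $Z$ is a unit. For $m=1$, we have
$$
Z\equiv(k_1+k_3)x+(k_2+k_3)y\pmod p.
$$
If this linear form is non-zero, the proportion is at most $1/p$. Otherwise $k_3$ is a unit, and $k_i=-k_3+pw_i$ for $i=1,2$, with $w_i\in\Zz_p$. Then
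$$
\frac Zp=k_3\,\frac{[x+y]-[x]-[y]}{p}+w_1[x]+w_2[y].
$$
For each fixed $y\neq0$, apply Lemma~\ref{lm-stepanov} with $(h_1,h_2)=(y,0)$, $(\eps_1,\eps_2)=(1,-1)$ and $u=[y]$. It shows that $p^2\mid Z$ for only $O(p^{2/3})$ values of $x$.

For $m\geq2$, write $Z=Z_1[x_m]+Z_2[y_m]+Z_3[x_m+y_m]$. Each $Z_i$ is a sum of the same type in the first $m-1$ pairs of variables, and at least one of them has primitive coefficients. By induction, outside a proportion $O(p^{-1/3})$ of these variables, the least valuation $v$ of the $Z_i$ is at most $m-1$. Apply the case $m=1$ to the primitive triple $(Z_i/p^v)$. It shows that $Z$ has valuation at most $v+1\leq m$, outside a proportion $O(p^{-1/3})$ of the pairs $(x_m,y_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-hierarchy}]
Part (1) is a case of \eqref{eq-interval}.

For (2), let $(k_\sigma)$ be a non-zero family of integers with $|k_\sigma|<p$. It is primitive. Multiplying $(x_1,y_1)$ by $t\in\Fpt$ multiplies $Z$ by $[t]$, so
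$$
\Ee_{x,y}\,e\Bigl(\frac{Z}{p^n}\Bigr)=\Ee_{x,y}\,\Ee_{t\in\Fpt}\,e\Bigl(\frac{Z[t]}{p^n}\Bigr).
$$
By Lemma~\ref{lm-valuation}, outside a proportion $O(p^{-1/3})$ of the $(x,y)$, the valuation $v$ of $Z$ satisfies $v\leq m\leq n-1$. The inner average is then that of a Heilbronn phase of length $n-v\geq1$. It equals $-1/(p-1)$ if $n-v=1$, and otherwise it is $\ll p^{-\eta_n/4}$ by \eqref{eq-sum}. The Erd\H{o}s--Tur\'an--Koksma inequality \cite[Th.~1.21]{dt} now shows that the points $([L_\sigma]/p^n)_\sigma$ have discrepancy $\ll p^{-\eta_n/4}(\log p)^{3^m}$ in $(\Rr/\Zz)^{3^m}$. This gives (2).

For (3), suppose that an $n$-fold table lies in $A_n$. Write $[L_\sigma]/p^n\equiv1/2+\delta_\sigma$ modulo $1$, with $|\delta_\sigma|<1/(2\cdot3^n)$. Since $\sum s_\sigma=1$, the identity \eqref{eq-table} says that $1/2+\sum s_\sigma\delta_\sigma$ is an integer. This is impossible, because $|\sum s_\sigma\delta_\sigma|<1/2$.
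\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-explicit}]
Let $\theta(t)\in[0,1)$ be the fractional part of $at^p/p^2$. By \eqref{eq-planar},
$$
\sum_{i=1}^4\theta(P_i(x,y))-\sum_{i=5}^8\theta(P_i(x,y))\equiv-\frac12-\frac1{2p^2}\pmod1.
$$
The right-hand side is at distance at least $4/9$ from $\Zz$. If all the $P_i(x,y)$ were in $A$, the left-hand side would have absolute value less than $4/9$. This proves (1).

Each of the two quantities in (2) is, up to $O(1/p)$, the average over $\Fp$ of $f$ times a dual function of order $d$. Since $a$ is a unit, \eqref{eq-interval} bounds it by $O(p^{-1/(3\cdot4^d)}\log p)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-inverse}]
Take $f_i=H_{2,1}$ for $i\leq4$ and $f_i=H_{2,-1}$ for $i\geq5$. By \eqref{eq-planar}, the product of the $f_i(P_i(x,y))$ is the constant $e(-1/p^2)$. The correlation bound is \eqref{eq-classical}.
\end{proof}

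\section{Proof of the main estimate}\label{sec-proof}

Throughout this section we write $k=\Fpb$. We start with Lemma~\ref{lm-stepanov}. The zero estimate in its proof uses a resultant, as is customary in transcendence theory (see, e.g., \cite{bm}).

\begin{proof}[Proof of Lemma~\ref{lm-stepanov}]
Since $\sum\eps_j=0$, the hypotheses are preserved when all the $h_j$ are translated by the same amount. We may therefore assume that no $h_j$ is zero.

\emph{Step 1: a differential equation.} The polynomial
$$
\frac1p\Bigl(\sum_j\eps_j(X+[h_j])^p-u\Bigr)
$$
has coefficients in $\Zz_p$ and degree less than $p$. Its value at $[x]$ is congruent to $C(x)$ modulo $p$. Let $g\in k[X]$ be its reduction, minus $\beta X+\gamma$. We must count the roots of $g$ in $\Fp$. We have
$$
g'=\sum_j\eps_j(X+h_j)^{p-1}-\beta=\sum_j\eps_j\frac{X^p+h_j}{X+h_j}-\beta.
$$
With $Q=\prod(X+h_j)$, this reads
\begin{equation}\label{eq-ode}
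Qg'=R_0+X^pR_1,\qquad\text{where}\quad\frac{R_0}{Q}=\sum_j\frac{\eps_jh_j}{X+h_j}-\beta,
\end{equation}
and $R_0$, $R_1$ are polynomials of degree at most $m$. Set
$$
B=\lfloor p^{1/3}\rfloor,\qquad N=\Bigl\lfloor\frac{B^2}{m+4}\Bigr\rfloor.
$$
For $p$ large we have
\begin{equation}\label{eq-parameters}
B\leq N,\qquad N+B(2N+m+1)<p.
\end{equation}

\emph{Step 2: a zero estimate.} We claim that if $P\in k[X,Y]$ is non-zero, with $\deg_XP<N$ and $\deg_YP<B$, then
\begin{equation}\label{eq-zero}
\ord_{X=0}P(X,g(X))<p.
\end{equation}
Suppose first that $P$ is irreducible, of degree $r$ in $X$ and $s$ in $Y$, and let $\nu\leq\infty$ be the order in question. If $s=0$, then $\nu\leq r$.

Let $s\geq1$, and put $P_1=Q\,\partial_XP+R_0\,\partial_YP$. We show that $P$ does not divide $P_1$. As $s<p$, a root $\xi$ of $P$ generates a separable extension of $k(X)$ of degree $s$, to which $d/dX$ extends. If $P$ divided $P_1$, then differentiating $P(X,\xi)=0$ would give $\xi'=R_0/Q$. Taking the trace, $sR_0/Q$ would be the derivative of a rational function. But its residue at $-h_1$ is $s\eps_1h_1\neq0$, a contradiction.

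The resultant of $P$ and $P_1$ with respect to $Y$ is therefore a non-zero polynomial in $X$. It has degree at most $s(2r+m)$, and it lies in the ideal $(P,P_1)$. By \eqref{eq-ode},
$$
Q\frac{d}{dX}P(X,g)\equiv P_1(X,g)\pmod{X^p},
$$
so the resultant vanishes at $0$ to order at least $\min(\nu-1,p)$. Since $s(2r+m)<p$, we obtain $\nu\leq s(2r+m)+1\leq s(2N+m+1)$.

For general $P$, we add these bounds over the irreducible factors. The total is at most $N+B(2N+m+1)$, and \eqref{eq-zero} follows from \eqref{eq-parameters}.

\emph{Step 3: the auxiliary polynomial.} Consider $\Phi\in k[X,Y,T]$, of degree less than $N$ in $X$ and less than $B$ in each of $Y$ and $T$. Put
$$
\Psi(X)=\Phi(X,g(X),X^p),\qquad\partial=Q\,\partial_X+(R_0+TR_1)\,\partial_Y.
$$
By \eqref{eq-ode}, for every $i\geq0$ we have
\begin{equation}\label{eq-derivatives}
\Bigl(Q\frac d{dX}\Bigr)^i\Psi=(\partial^i\Phi)(X,g(X),X^p).
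\end{equation}
The polynomial $(\partial^i\Phi)(X,0,X)$ has degree less than $N+B+(m+1)i$. Requiring it to vanish for all $i<N$ imposes at most $(m+3)N^2$ linear conditions on the $NB^2$ coefficients of $\Phi$. As $B^2>(m+3)N$, there is a non-zero solution $\Phi$.

Let $P(X,Y)T^j$ be the lowest non-zero term of $\Phi$ as a polynomial in $T$. Then $\Psi\equiv X^{pj}P(X,g)$ modulo $X^{p(j+1)}$, so $\Psi\neq0$ by \eqref{eq-zero}.

Let $x\in\Fp$ satisfy $g(x)=0$ and $Q(x)\neq0$. Since $x^p=x$, the expression \eqref{eq-derivatives} vanishes at $x$ for all $i<N$. As $N<p$, the polynomial $\Psi$ vanishes at $x$ to order at least $N$. Its degree is at most $3pB$. Hence $g$ has at most $m+3pB/N\ll_mp^{2/3}$ roots in $\Fp$.
\end{proof}

The second ingredient locates the large Fourier coefficients of a product of dilates of a trace function.

\begin{lemma}\label{lm-frequencies}
Let $K$ be a trace function of conductor at most $c$, where $c$ is an integer and $p>c\cdot c!$. There is a set $\Omega\subset k$, with $|\Omega|\leq c$, that has the following property. Let $\lambda_1,\ldots,\lambda_m\in\Fpt$, let $\eps_1,\ldots,\eps_m$ be signs, and let $b\in\Fp$. Then
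$$
\sum_{t\in\Fp}e\Bigl(\frac{bt}p\Bigr)\prod_{j=1}^mK^{(\eps_j)}(\lambda_jt)\ll_{c,m}p^{1/2},
$$
unless $b=-\sum_j\eps_j\beta_j\lambda_j$ for some $\beta_1,\ldots,\beta_m\in\Omega$.
\end{lemma}

\begin{proof}
Let $\sheaf{F}$ be the sheaf of $K$, let $\mathcal{I}$ be the inertia group at $\infty$, and let $\mathcal{P}$ be its wild subgroup. Write $\sheaf{L}_{\psi(g)}$ for the Artin--Schreier sheaf of a polynomial $g$, where $\psi(x)=e(x/p)$.

The group $\mathcal{P}$ acts on $\sheaf{F}$ through a finite $p$-group. Since $\rank(\sheaf{F})<p$, this action is a direct sum of characters. The distinct characters that occur, at most $c$ in number, are permuted by the procyclic group $\mathcal{I}/\mathcal{P}$. Put $q=c!$, which is prime to $p$. Each of these characters is then fixed by the inertia group $\mathcal{I}_q$ of the tame cover $z^q=t$.

The extension of $\mathcal{I}_q/\mathcal{P}$ by $\mathcal{P}$ splits, so each character extends to a character of $\mathcal{I}_q$ of $p$-power order. The Swan conductor of this extension is $q$ times a break of $\sheaf{F}$, hence at most $qc<p$. A character of order divisible by $p^2$ has Swan conductor at least $p$ (see \cite{brylinski}). So our characters have order dividing $p$. By Artin--Schreier theory, they are the restrictions to $\mathcal{P}$ of sheaves $\sheaf{L}_{\psi(g)}$, with $g\in zk[z]$ of degree less than $p$. Such a polynomial is determined by the restriction, because the Swan conductor of $\sheaf{L}_{\psi(g)}$ is $\deg g$ when $g\neq0$. Let $\Gamma$ be the set of polynomials that occur, and let $\Omega$ be the set of their coefficients of $z^q$.

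Choose $\mu_j\in k$ with $\mu_j^q=\lambda_j$. The map $t\mapsto\lambda_jt$ lifts to $z\mapsto\mu_jz$, and passing to the dual sheaf replaces $g$ by $-g$. The summand in the lemma is a trace function of conductor $O_{c,m}(1)$, and the characters of $\mathcal{P}$ that occur in its sheaf correspond to the polynomials
$$
bz^q+\sum_{j=1}^m\eps_jg_j(\mu_jz),\qquad g_j\in\Gamma.
$$
If this sheaf has a non-zero geometrically trivial quotient, then one of these polynomials is zero, and its coefficient of $z^q$ gives the stated relation. Otherwise Proposition~\ref{pr-rh} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-gowers}]
We argue by induction on $n\geq2$, for all $c$ and $d$ at once. For each $n$, the bound \eqref{eq-sum} follows from the case $d=2$.

For $(x,h)\in\Fp\times\Fp^d$, put $\lambda_\omega=x+\omega\cdot h$. Since $d\geq2$, we have $\sum\eps_\omega=0$ and $\sum\eps_\omega\lambda_\omega=0$. Hence
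$$
C(x,h)=\frac1p\sum_\omega\eps_\omega[\lambda_\omega]
$$
belongs to $\Zz_p$. For $t\in\Fpt$, the substitution $(x,h)\mapsto(tx,th)$ permutes $\Fp\times\Fp^d$ and multiplies $C(x,h)$ by $[t]$. Making this substitution in the definition of the Gowers norm and averaging over $t$, we get
\begin{equation}\label{eq-scaling}
\|H_{n,a}K\|_{U^d(\Fp)}^{2^d}=\Ee_{x,h}\,\Ee_{t\in\Fpt}\,e\Bigl(\frac{aC(x,h)[t]}{p^{n-1}}\Bigr)\prod_\omega K^{(\eps_\omega)}(\lambda_\omega t).
\end{equation}
The inner average is always $O_{c,d}(1)$. At a cost of $O(1/p)$, we may extend it to $t\in\Fp$, and discard the $(x,h)$ for which the $\lambda_\omega$ are not distinct and non-zero. For each remaining $h$, the function $x\mapsto C(x,h)$ is of the type considered in Lemma~\ref{lm-stepanov}, with $m=2^d$, shifts $\omega\cdot h$ and $u=0$.

Suppose that $n=2$. The exponential in \eqref{eq-scaling} is then $e(aC(x,h)t/p)$. By Lemma~\ref{lm-frequencies}, the inner average is $O(p^{-1/2})$ unless the reduction of $aC(x,h)$ equals
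$$
-\sum_\omega\eps_\omega\beta_\omega(x+\omega\cdot h)
$$
for one of at most $c^{2^d}$ families $(\beta_\omega)$ in $\Omega$. For fixed $h$ and $(\beta_\omega)$, this says that $C(x,h)$ reduces to a given affine function of $x$. By Lemma~\ref{lm-stepanov}, that happens for $O(p^{2/3})$ values of $x$. So \eqref{eq-scaling} is $\ll p^{-1/3}=p^{-\eta_2}$.

Suppose now that $n\geq3$. By Lemma~\ref{lm-stepanov} with $\beta=\gamma=0$, the number $C(x,h)$ is a unit outside a proportion $O(p^{-1/3})$ of the $(x,h)$. When it is a unit, the inner average in \eqref{eq-scaling} is that of $H_{n-1,aC(x,h)}$ times a trace function of conductor $O_{c,d}(1)$. By \eqref{eq-sum} for $n-1$, it is $\ll p^{-\eta_{n-1}/4}=p^{-\eta_n}$. Since $\eta_n\leq1/3$, this completes the induction.
\end{proof}

\end{document}
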